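\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathcal{S}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Local maxima of the second moment of a lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf 1.} \ Let $L\subset\R^n$ be a lattice with Voronoi cell $V(L)$ and normalized second moment
$$
G(L)=\frac1n\,(\det L)^{-1-2/n}\int_{V(L)}|x|^2\,dx .
$$
A lattice of covolume one is called stable if none of its sublattices has covolume less than one. One expects that $G(L)\le G(\Z^n)=1/12$ for stable $L$. By \cite{M} and \cite{SW}, this would imply Minkowski's conjecture on products of linear forms. The inequality would follow by induction on $n$ if $G$ had no local maxima (see \cite[\S6]{RS} and the survey \cite{R}). Such an argument works for the Epstein zeta function \cite{ERS}, whereas the covering radius \cite{DSV} and the Gaussian mass \cite{H} do have local maxima. For $G$ it is known that product lattices are saddle points at best \cite{AA}, but to our knowledge the existence of local maxima has been open. The same is true of local minima of the Gaussian measure of $V(L)$, the function on which the proof of the reverse Minkowski theorem \cite{RS} rests.

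We settle both questions: in every sufficiently large dimension $n=2^k$ these extrema exist, and they occur at stable lattices. For the Gaussian measure the example is the Barnes--Wall lattice. For $G$ it is a small deformation of a random lattice containing a dilated Barnes--Wall lattice. The inequality $G\le 1/12$ itself is not decided here.

We begin with a formula for the second variation. Throughout, $n$ is sufficiently large, $O^*(a)$ is a quantity bounded by $n^Ca$ with an absolute constant $C$, and $\omega_n$ is the volume of the unit ball. Let $\Sy$ be the space of symmetric $n\times n$ matrices of trace zero, with the norm $\|B\|^2=\tr B^2$ and an orthonormal basis $\{B_i\}$. We write $B[x]=\langle Bx,x\rangle$.

Let $X$ be a non-empty finite union of cosets of a lattice, and let $\av$ denote the mean of a periodic function of $x\in\R^n$. We call $X$ \emph{admissible} if its points are at mutual distances at least $1$ and $\dist(x,X)\le n$ for all $x$. Almost every $x$ has a unique nearest point $u=u(x)\in X$ and a unique representation $x=u+\lambda(y-u)$, where $0<\lambda<1$ and $y$ lies on the facet separating the Voronoi cell of $u$ from that of some $v\in X$. Put $\xi=y-u$ and $\xi'=y-v$, so that $|\xi|=|\xi'|$. Let $\nu_X$ be the law of $(\xi,\xi')$ when $x$ is uniform modulo the periods. The variable $\lambda$ is independent of $(\xi,\xi')$ and has density $n\lambda^{n-1}$. An element $dy$ of the facet spans a cone of volume $|u-v|\,dy/2n$ on either side. Hence $\nu_X$ is invariant under the exchange of $\xi$ and $\xi'$.

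For a smooth function $h$ on $[0,\infty)$ and $B\in\Sy$ put
$$
I_{X,h}(B)=\av\, h\bigl(\min_{v\in X}e^B[x-v]\bigr).
$$
Let $T_{X,h}$ be the Taylor polynomial of degree two of $\av\, h(e^B[x-u(x)])$ at $B=0$, and put
$$
P_{X,h}(B)=T_{X,h}(B)-\frac n4\int h'(|\xi|^2)\,\frac{(B[\xi]-B[\xi'])^2}{|\xi-\xi'|^2}\,d\nu_X .
$$
When $h(t)=t$ we write $I_X$ and $P_X$. Thus $I_L(B)=nG(e^{B/2}L)$ if $\det L=1$.

\begin{prop}\label{var}
1) The quadratic part of $P_{X,h}$ has trace
\begin{equation}\label{trace}
-\frac14\int h'(|\xi|^2)\,\bigl(|\xi|^2+n\langle\xi,\xi'\rangle\bigr)\,d\nu_X .
\end{equation}
2) If $X$ is admissible, $|h'|,|h''|,|h'''|\le1$ and $\|B\|\le n^{-8}$, then
$$
I_{X,h}(B)=P_{X,h}(B)+O^*(\|B\|^3).
$$
\end{prop}

\begin{proof}
1) We have $\sum_i B_i[x]^2=\frac{n-1}n|x|^4$ and $\sum_i B_i^2[x]=\frac{(n-1)(n+2)}{2n}|x|^2$. So the quadratic part of $h(e^B[x-u])$ has trace
$$
\frac{n-1}{2n}\Bigl(t^2h''(t)+\frac{n+2}2\,t\,h'(t)\Bigr),\qquad t=\lambda^2|\xi|^2 .
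$$
Its mean over $\lambda$ is $\frac{n-1}4|\xi|^2h'(|\xi|^2)$. The matrix $\xi\xi^{\top}-\xi'\xi'^{\top}$ lies in $\Sy$, so
$$
\sum_i(B_i[\xi]-B_i[\xi'])^2=|\xi-\xi'|^2\bigl(|\xi|^2+\langle\xi,\xi'\rangle\bigr).
$$
Together these give \eqref{trace}.

2) For $0<\delta\le n^{-3}$ let $Z_\delta$ be the set of $x$ such that $|x-v|^2\le\dist(x,X)^2+\delta$ for at least three points $v\in X$. We claim that $Z_\delta$ has density $O^*(\delta^2)$.

Give $v\in X$ a probability proportional to $e^{-|x-v|^2/\delta}$. The covariance matrix of this distribution is
$$
\Sigma(x)=\frac\delta2\,\mathrm{Id}+\frac{\delta^2}4\nabla^2\psi(x),\qquad \psi(x)=\log\sum_{v\in X}e^{-|x-v|^2/\delta}.
$$
Since $\psi$ is periodic, both $\nabla^2\psi$ and $(\Delta\psi)^2-\|\nabla^2\psi\|^2$ have mean zero. For three independent samples $v_1,v_2,v_3$ we therefore get
\begin{equation}\label{wedge}
\av\,\E\,|(v_2-v_1)\wedge(v_3-v_1)|^2=3\av\bigl((\tr\Sigma)^2-\tr\Sigma^2\bigr)=\tfrac34\,n(n-1)\delta^2 .
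\end{equation}
Let $x\in Z_\delta$. The complement of any two points has probability at least $1/(1+2e)$, so the samples are distinct with probability at least $1/49$. A ball of radius $t$ contains at most $(2t+1)^n$ points of $X$. Hence with probability $1-o(1)$ all three samples satisfy $|x-v_i|^2\le\dist(x,X)^2+1/4$.

Suppose that both events occur. Let $v_1v_3$ be the longest side of the triangle, $f$ the foot of the altitude from $v_2$, and $\eta=|v_2-f|$. If $\eta\le1/2$, then $|f-v_1|\,|f-v_3|\ge3/4$, so that $|x-f|^2\le\dist(x,X)^2-1/2$. In this case
$$
1/2\le|x-v_2|^2-|x-f|^2\le4n\eta .
$$
Thus the wedge product in \eqref{wedge} always has length at least $1/8n$ on these events, and the claim follows.

Now put $\varepsilon=\|B\|$, $\varepsilon'=20n^2\varepsilon$ and $A=e^B-\mathrm{Id}$. Take $x$ with the associated $u,v,\lambda$. For $v'\in X$ put
$$
a_{v'}=|x-v'|^2-|x-u|^2,\qquad b_{v'}=A[x-u]-A[x-v'].
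$$
Then $\min_{v'}e^B[x-v']=e^B[x-u]-g$, where $g=\max_{v'}(b_{v'}-a_{v'})\ge0$. The point $v$ and any maximizing point lie within $3n$ of $x$, and for such points $|b_{v'}|\le\varepsilon'$. Moreover,
$$
a_v=(1-\lambda)|u-v|^2\le4n^2(1-\lambda),\qquad a_{v'}\ge(1-\lambda)|u-v'|^2\ge1-\lambda\quad(v'\ne u).
$$
Therefore $g$ and $(b_v-a_v)_+$ lie in $[0,\varepsilon']$, vanish unless $1-\lambda\le\varepsilon'$, and coincide outside $Z_{4n^2\varepsilon'}$. By the claim, the mean of the modulus of their difference is $O^*(\varepsilon^3)$.

Put $b=B[\xi]-B[\xi']$. On the set $1-\lambda\le\varepsilon'$, whose density is $O^*(\varepsilon)$, we have $b_v=b+O^*(\varepsilon^2)$, $n\lambda^{n-1}=n+O^*(\varepsilon)$ and
$$
h(e^B[x-u]-g)=h(e^B[x-u])-h'(|\xi|^2)\,g+O^*(\varepsilon^2).
$$
Finally,
$$
n\int_0^1\bigl(b-(1-\lambda)|\xi-\xi'|^2\bigr)_+\,d\lambda=\frac{n\,b_+^2}{2|\xi-\xi'|^2},
$$
and the symmetry of $\nu_X$ allows us to replace $b_+^2$ by $b^2/2$. As $\av h(e^B[x-u])=T_{X,h}(B)+O^*(\varepsilon^3)$, we obtain 2).
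\end{proof}

\vspace{0.5cm} \noindent {\bf 2.} \ From now on $n=2^k$, and $\Gamma\subset\R^n$ is the Barnes--Wall lattice \cite{BW}, scaled to covolume one. Its minimal vectors have squared length $\sqrt{n/2}$. The group $\Aut\Gamma$ is an extension of $\Omega^+_{2k}(2)$ by the extraspecial group $2^{1+2k}_+$ (see \cite{NRS}).

This group acts irreducibly on $\Sy$ (see \cite{B}). Indeed, the non-central involutions of the extraspecial group, taken up to sign, form a basis of $\Sy$. The extraspecial group acts on them by distinct characters, and $\Omega^+_{2k}(2)$ permutes them transitively. Consequently every invariant polynomial of degree at most two on $\Sy$ has the form $c+c'\|B\|^2$, and the sign of $c'$ can be read off from the trace. Symmetry is used in this way in \cite{SS}.

It also follows that $\Aut\Gamma$ is irreducible on $\R^n$. So the minimal vectors span $\R^n$, and the covering radius of $\Gamma$ is at most $n^{3/4}$. Further, $\Gamma$ and its dual $\Gamma^*$ are stable, because their Harder--Narasimhan filtrations are invariant. The reverse Minkowski theorem \cite{RS} asserts that every stable lattice $\Gamma'\subset\R^n$ satisfies
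\begin{equation}\label{rm}
\sum_{v\in\Gamma'\setminus0}e^{-\pi T^2|v|^2}\le\frac12,\qquad T=10(\log n+2).
\end{equation}

Let $F_v$ be the facet of $V(\Gamma)$ that belongs to $v\in\Gamma$. For its points we have $\xi=v/2+y$ and $\xi'=-v/2+y$, where now $y\perp v$, and
\begin{equation}\label{H}
|\xi|^2+n\langle\xi,\xi'\rangle=H(v,y):=(n+1)|y|^2-\tfrac14(n-1)|v|^2 .
\end{equation}
If $v$ is minimal, then $2\langle u,v\rangle\le|u|^2$ for all $u\in\Gamma\setminus\{v\}$. Hence
\begin{equation}\label{facet}
F_v\supset\{\,v/2+y \ :\ y\perp v,\quad 4\langle y,u\rangle\le|u|^2\ \mbox{ for all } u\in\Gamma\,\}.
\end{equation}
The same formulas hold for any dilate of $\Gamma$.

Put $\gamma_s(K)=s^{-n}\int_Ke^{-\pi|x|^2/s^2}dx$.

\begin{prop}\label{gauss}
Let $n=2^k$ be sufficiently large and $n^{-1/5}\le s\le1/4T$. Then $\Gamma$ is a strict local minimum of $L\mapsto\gamma_s(V(L))$ on the space of lattices of covolume one up to isometry.
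\end{prop}

\begin{proof}
Apply proposition~\ref{var} to $X=\Gamma$ and a small positive multiple of $h(t)=e^{-\pi t/s^2}$. The polynomial $P_{\Gamma,h}$ is invariant, so it suffices to show that \eqref{trace} is positive. Up to a positive factor it equals
$$
\sum_v|v|\,e^{-\pi|v|^2/4s^2}\ \E\bigl[H(v,y)\,\mathbf 1_{F_v}(v/2+y)\bigr],
$$
where the sum is over the facets and $y\in v^\perp$ has density proportional to $e^{-\pi|y|^2/s^2}$.

Let $v$ be minimal. The inequalities in \eqref{facet} fail with probability at most $\sum_{u\ne0}e^{-\pi|u|^2/16s^2}\le1/2$. Since $ns^2\ge n^{3/5}$, we have $|y|\ge|v|$ with probability $1-o(1)$. So the positive part of $H$ contributes at least $e^{-n^{9/10}}$.

If $H<0$, then $|y|^2<|v|^2/4$. By Markov's inequality for $e^{-\pi|y|^2/2s^2}$, this has probability at most $e^{\pi|v|^2/8s^2}(2/3)^{(n-1)/2}$. All facets have $|v|\le2n$. By \eqref{rm}, the negative part of $H$ contributes only $O^*((2/3)^{n/2})$.
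\end{proof}

\vspace{0.5cm} \noindent {\bf 3.} \ We turn to the function $G$. Choose primes $p\in[n^{1/10},2n^{1/10}]$ and $q\in[e^{n^{9/10}},2e^{n^{9/10}}]$, and put
$$
N=q\,p^{3n/4},\qquad \alpha=N^{1/n}\sim p^{3/4},\qquad \Lambda=\alpha\Gamma,\qquad V=V(\Lambda).
$$
The lattice $\Lambda$ has covolume $N$, covering radius $o(n)$ and minimal squared length $\ell\asymp n^{13/20}$. Put $\tau=\pi T^2/\alpha^2$, so that $\tau p^{4/3}=o(1)$. Put $M=n^{7/10}$, and define $\rho$ and $R_0$ by $\omega_n\rho^n=M$ and $\omega_nR_0^{n/2}=1$. Both $\rho^2$ and $R_0$ are asymptotic to $n/2\pi e$.

By \eqref{rm} we have $\sum_{v\in\Lambda\setminus0}e^{-\tau|v|^2}\le1/2$. The Poisson summation formula shows that a Gaussian sum over a coset does not exceed the sum over the lattice itself. Hence for any ball $K$ of radius $t$
\begin{equation}\label{sparse}
\#(\Lambda\cap K)\le\tfrac32\,e^{\tau t^2}.
\end{equation}
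Suppose next that a lattice $F$ contains $m^{-1}\Lambda$ for some $m\ge p$, and that $t^2\ge n/100$. Put $a=n/2\pi t^2$. Then the Poisson formula, \eqref{rm} for $\Gamma^*$ and Stirling's formula give
\begin{equation}\label{dense}
\#(F\cap K)\le\frac{e^{\pi at^2}a^{-n/2}}{\det F}\sum_{v\in F^*}e^{-\pi|v|^2/a}\le\frac{n\,\omega_nt^n}{\det F}.
\end{equation}

For $B\in\Sy$ let $E_{B,R}=\{x: e^B[x]\le R\}$, and let $w_B(R)$ be the volume of the image of $E_{B,R}$ in $\R^n/\Lambda$. In particular, $w_0(R)$ is the volume of $V\cap E_{0,R}$. In a $d$-dimensional ball of radius $t$, a cap at distance $a$ from the centre occupies a proportion at most $e^{-da^2/2t^2}$. Summing over the facets of $V$, we find
\begin{equation}\label{w}
\tfrac12\,\omega_nR^{n/2}\le w_0(R)\le\omega_nR^{n/2}\qquad(R\le n).
\end{equation}

We first study a periodic version of Zador's random quantizer \cite{Z}. Let $X$ be the union of $N$ independent uniformly distributed cosets of $\Lambda$. Put
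\begin{equation}\label{Phi}
\Phi(B)=\E\,I_X(B)=\int_0^\infty\bigl(1-w_B(R)/N\bigr)^N\,dR .
\end{equation}

\begin{lemma}\label{model}
There is a number $\sigma=O^*(1)$ with $\sigma\ge e^{-4\ell}$ such that for $\|B\|\le n^{-8}$
$$
\Phi(B)=\Phi(0)-\sigma\|B\|^2+O^*\bigl(\|B\|^3+e^{-n}\bigr).
$$
\end{lemma}

\begin{proof}
The set $X$ fails to be admissible with probability at most $N\omega_n\le e^{-n}$. Even then $I_X(B)$ and the coefficients of $P_X$ are $O^*(1)$, because $|B[\xi]-B[\xi']|\le2n\|B\|\,|\xi-\xi'|$. The polynomial $\E P_X$ is invariant under $\Aut\Gamma$. So proposition~\ref{var} gives the required expansion with
$$
\sigma=\frac{J}{4\dim\Sy},\qquad J=\E\int\bigl(|\xi|^2+n\langle\xi,\xi'\rangle\bigr)\,d\nu_X .
$$
It remains to prove that $J\ge e^{-3\ell}$.

Fix a point of $\R^n$. Its displacements from the nearest points of the $N$ cosets are independent and uniform in $V$. The gradient of $|x-u|^2-|x-v|^2$ has length $2|u-v|$. By the coarea formula, the facets between different cosets therefore contribute to $\E\nu_X$ the measure
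$$
\frac{N-1}{nN}\Bigl(1-\frac{w_0(|\xi|^2)}N\Bigr)^{N-2}|\xi-\xi'|^2\ \delta\bigl(|\xi|^2-|\xi'|^2\bigr)\,d\xi\,d\xi'
$$
on $V\times V$. Let $\xi,\xi'$ be independent and uniform on $V\cap\{|x|^2=R\}$, and put $c=\langle\xi,\xi'\rangle$. This set is invariant under $\Aut\Gamma$, so $\E c=0$ and $\E c^2=R^2/n$. It follows that
$$
\E\,|\xi-\xi'|^2(R+nc)=2\,\E\,(R-c)(R+nc)=0 .
$$
Thus these facets contribute exactly zero to $J$. The facets between points of the same coset give
$$
J=\int_{\partial V}\Bigl(1-\frac{w_0(|\xi|^2)}N\Bigr)^{N-1}H(v,y)\,d\kappa ,
$$
where $\xi=v/2+y$ and $d\kappa=|v|\,dy/2n$ on the facet $F_v$ of $V$.

As $\kappa$ measures volumes of cones, $\kappa\{|\xi|^2\le R\}\le w_0(R)$. By \eqref{w}, the part $|\xi|>\rho$ of the integral is therefore
$$
O^*\Bigl(\sum_{j\ge M/2-1}(j+1)e^{-j/2}\Bigr)=O(e^{-M/5}).
$$
If $|\xi|\le\rho$ and $H<0$, then $|v|\le2\rho$ and $|y|^2\le\rho^2/2$. By \eqref{sparse} there are $e^{o(n)}$ such $v$. Each of them contributes $O^*(2^{-n/2})$.

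Everywhere else the integrand is non-negative. Take a minimal vector $v$ and the disc $\{y\perp v:\ |y|^2\le R_0-\ell/4\}$. Its volume is $\exp(-(\pi e/4+o(1))\ell)$, and $\pi e/4<3$. By the bound for caps, the inequalities in \eqref{facet} fail on a proportion at most $\sum_{u\in\Lambda\setminus0}e^{-|u|^2/32}\le1/2$ of the disc. The condition $|y|^2<\ell$ holds on a proportion $o(1)$. On the rest of the disc $w_0(|\xi|^2)\le1$ and $H\ge1$. Since $\ell=o(M)$, we conclude that $J\ge e^{-3\ell}$.
\end{proof}

\vspace{0.5cm} \noindent {\bf 4.} \ Now we construct a random lattice that imitates $X$ with an error far below $\sigma^3$. We combine two standard constructions, a random cyclic extension \cite{GM} and a random linear code \cite{Lo}.

Choose $z\in q^{-1}\Lambda/\Lambda$ uniformly, and put
$$
\Lambda_1=\Lambda+\Z z,\qquad F=p^{-1}\Lambda_1=p^{-1}\Lambda+\Z z,\qquad W=F/\Lambda_1\simeq\F_p^{\,n}.
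$$
Choose a linear map $\phi:W\to\F_p^{\,n/4}$ uniformly, and let $L\subset F$ be the preimage of $\ker\phi$. Put $\beta=p^{-n/4}$. If $z\ne0$, then $\det F=\beta$. If in addition $\phi$ is onto, then $\det L=1$. The map $\phi$ fails to be onto with probability at most $p^{-3n/4}$.

We call $z$ \emph{good} if $z\ne0$ and $\Lambda_1\setminus\Lambda$ has no vectors of length at most $2\rho$. A given vector of $q^{-1}\Lambda\setminus\Lambda$ lies in $\Lambda_1$ with probability less than $q^{1-n}$. By \eqref{dense}, $z$ fails to be good with probability at most $q^{-n}+n2^nMp^{-3n/4}\le e^{-n}$.

\begin{lemma}\label{three}
Let $z$ be good, and let each of the sets $A_1,A_2,A_3\subset W$ be represented by points of $F$ lying in a ball of radius $\rho$. Then for $c_1,c_2,c_3\in\F_p^*$ and $b\in W$ the equation $c_1a_1+c_2a_2+c_3a_3=b$ has at most $e^{-n/200}\beta^{-2}$ solutions with $a_i\in A_i$.
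\end{lemma}

\begin{proof}
Apply Minkowski's theorem to the lattice $\Z(c_1,c_2,c_3)+p\Z^3$ of covolume $p^2$. After multiplying the equation by an element of $\F_p^*$ and renumbering, we may suppose that the $c_i$ are integers with $p^{2/3}\ge|c_1|\ge|c_2|\ge|c_3|\ge1$.

Lift $a_i$ to a point $u_i$ of the corresponding ball. The sum $\sum c_iu_i$ lies in a fixed coset of $\Lambda_1$ and in a fixed ball of radius $3p^{2/3}\rho$. By \eqref{sparse} it takes at most $2q\exp(9\tau p^{4/3}\rho^2)=e^{o(n)}$ values. Fix one of them. Then $u_1,u_2$ determine $u_3$. Besides its own ball, $u_1$ lies in a ball of radius $|c_3/c_1|\rho$ with centre $a-(c_2/c_1)u_2$, where $a$ is fixed.

If $|c_1|\ge2|c_3|$, this second radius is at most $\rho/2$. Otherwise $|c_2/c_1|>1/2$, and there are two cases. If the two centres are at distance at least $\rho/4$, then $u_1$ lies in a ball of radius $\rho\sqrt{63/64}$ determined by $u_2$. If they are closer, then $u_2$ lies in a fixed ball of radius $\rho/2$. By \eqref{dense} the number of pairs $(u_1,u_2)$ is at most $2(nM/\beta)^2(63/64)^{n/2}$, which is enough.
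\end{proof}

\begin{lemma}\label{void}
Let $E$ be an ellipsoid centred at $0$ and contained in the ball of radius $\rho$. Let $w$ be the volume of its image in $\R^n/\Lambda$, and let $U$ be the density of the complement of $L+E$. Then
$$
\E\,|U-e^{-w}|\le e^{-n^{3/4}} .
$$
\end{lemma}

\begin{proof}
Let $A(x)\subset W$ be the image of $F\cap(x+E)$. We first estimate its size. Let $\chi$ be the indicator function of $\Lambda+E$, and put
$$
f(x)=q\beta\sum_{y\in p^{-1}\Lambda/\Lambda}\chi(x-y).
$$
By \eqref{dense}, $0\le f\le nM$. For good $z$, two points of $x+E$ that are congruent modulo $\Lambda_1$ are congruent modulo $\Lambda$. Hence
$$
\beta\,\#A(x)=\frac1q\sum_{j\bmod q}f(x-jz).
$$

The Voronoi cells of $q^{-1}\Lambda$ have radius at most $n/q$. The $(n/q)$-neighbourhood of $\partial E$ has volume $O^*(1/q)$, since the surface area of convex bodies is monotone under inclusion. So the mean of $N\chi$, and therefore that of $f$, over any coset of $q^{-1}\Lambda/\Lambda$ equals $w+O^*(1/q)$. If $x$ is uniform in such a coset and $z$ is uniform, the points $x-jz$ are pairwise independent and uniform in the coset. Consequently the quantity
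$$
\delta(z)=\av\,\bigl|\beta\,\#A(x)-w\bigr|
$$
satisfies $\E[\delta(z)\,\mathbf 1_{z\ \rm good}]=O^*(q^{-1/2})$.

Fix a good $z$. Let $U'$ be the probability that $b\notin\phi(A(x))$, where $x\in\R^n/\Lambda_1$ and $b\in\F_p^{\,n/4}$ are uniform and independent. Translating $x$ by elements of $F$, we see that $U'=U$ when $\phi$ is onto. Let $i\in\{1,2\}$, take points $x_1,\dots,x_i$, and put
$$
S=\bigcup_{m=1}^i A(x_m)\times\{e_m\}\ \subset\ W\oplus\F_p^{\,i},
$$
where the $e_m$ form the standard basis. Let $Y$ be the intersection of $S$ with the kernel of a uniformly random linear map $W\oplus\F_p^{\,i}\to\F_p^{\,n/4}$. Then $\E_\phi(U')^i$ is the mean of $\Pr(Y=\emptyset)$ over the $x_m$. At the cost of an error $O(\delta(z))$ we may suppose that $\beta\,\#A(x_m)\le2M$. Put $\mu=\beta\,\#S\le4M$.

We use inclusion and exclusion over linearly independent sets, as in Schmidt's work on random lattices \cite{Sch}. Let $t=\lceil n^{4/5}\rceil$. Let $Y_j$ and $Y_j'$ be the numbers of $j$-element subsets of $Y$ of rank $j$ and $j-1$ respectively. Then
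\begin{equation}\label{sieve}
\Bigl|\mathbf 1_{Y=\emptyset}-\sum_{j<t}(-1)^jY_j\Bigr|\le Y_t+\sum_{j\le t}Y'_j .
\end{equation}
This is clear for $Y=\emptyset$. Otherwise fix $y_0\in Y$ and match the independent subsets of size less than $t$ by adding or removing $y_0$. A subset stays unmatched only if adding $y_0$ gives an independent set of size $t$ or a set of corank one.

Every non-trivial linear relation between distinct elements of $S$ has at least three non-zero coefficients, because the coefficients belonging to each $e_m$ sum to zero. To count dependent $j$-tuples of distinct elements, choose the coefficients, the indices $m$, and all entries except three with non-zero coefficients. By lemma~\ref{three}, for $j\le t$ the number of such tuples is at most
$$
(2p)^j(2M/\beta)^{j-3}e^{-n/200}\beta^{-2}\le e^{-n/300}\beta^{1-j}.
$$
At most $j^2(4M/\beta)^{j-1}$ tuples have a repeated entry. A set of rank $j$ lies in the kernel with probability $\beta^j$. Hence for $j\le t$
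$$
\E\,Y_j=\frac{\mu^j}{j!}+O(e^{-n/300}),\qquad \E\,Y_j'\le e^{-n/300}.
$$
As $\mu^t/t!\le e^{-t}$, inequality \eqref{sieve} gives $\Pr(Y=\emptyset)=e^{-\mu}+O(e^{-t})$. Therefore
$$
\E_\phi(U')^i=e^{-iw}+O(\delta(z)+e^{-t})\qquad(i=1,2).
$$
Averaging over $z$ and adding the exceptional events, we get $\E(U-e^{-w})^2=O(e^{-t})$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $\|B\|\le1/n$ and $R_1=e^{-1/n}\rho^2$. For $R\le R_1$ lemma~\ref{void} applies to $E_{B,R}$. The ellipsoid $E_{B,R_1}$ contains the ball of volume $M/e$ about $0$, so $w_B(R_1)\ge M/6$ by \eqref{w}. Now $I_L(B)$ is the integral over $R>0$ of the density of the complement of $L+E_{B,R}$. This density and the integrand in \eqref{Phi} are non-increasing in $R$ and vanish for $R\ge n^2$. Moreover, $0\le e^{-w}-(1-w/N)^N\le1/N$ for $0\le w\le N$. Splitting both integrals at $R_1$, we obtain for each fixed $B$
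\begin{equation}\label{close}
\E\,|I_L(B)-\Phi(B)|\le e^{-M/7}.
\end{equation}

\vspace{0.5cm} \noindent {\bf 5.} \ Put $r=e^{-5\ell}$. Since $\ell=o(M)$, inequality \eqref{close} shows that with probability $1-o(1)$
$$
|I_L(B)-\Phi(B)|\le r^3\qquad\mbox{for all}\quad B\in\{0,\ \pm rB_i,\ r(B_i+B_j)\}.
$$
For good $z$, the expected number of vectors in $L\setminus\Lambda$ of length at most $\rho/2$ does not exceed $nM2^{-n}$, by \eqref{dense}. So we can fix a lattice $L$ of covolume one that satisfies the above inequalities and has no such vectors. The lattices $e^{B/2}L$ with $\|B\|\le r$ are then admissible.

By proposition~\ref{var} and lemma~\ref{model}, the polynomial $P_L(B)-\Phi(0)+\sigma\|B\|^2$ is $O^*(r^3)$ at the listed points. It has degree at most two, so all its coefficients as a polynomial in $B/r$ are $O^*(r^3)$. Applying proposition~\ref{var} once more, we get
\begin{equation}\label{final}
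I_L(B)=\Phi(0)-\sigma\|B\|^2+O^*(r^3)\qquad\mbox{for all }\ \|B\|\le3r .
\end{equation}
The error term is $o(\sigma r^2)$, because $r/\sigma\le e^{-\ell}$. Thus $I_L(B)<I_L(0)$ on the sphere $\|B\|=r$, and the maximum of $I_L$ on the ball $\|B\|\le r$ is attained at an interior point $B_*$. The map $B\mapsto e^B$ is a diffeomorphism from $\Sy$ onto the positive definite forms of determinant one. Hence
$$
L_*=e^{B_*/2}L
$$
is a local maximum of $G$.

This maximum is strict. For $\|B\|\le r$ we have $I_{L_*}(B)=I_L(B')$, where $e^{B'}=e^{B_*/2}e^Be^{B_*/2}$ and so $B'=B_*+B+O(r^2)$. By \eqref{final} and proposition~\ref{var}, for $\|B\|=r$
$$
\tfrac12\bigl(P_{L_*}(B)+P_{L_*}(-B)\bigr)-P_{L_*}(0)=-\sigma r^2+O^*(r^3)<0 .
$$
So the quadratic part of $P_{L_*}$ is negative definite. Its linear part vanishes, which is the isotropy condition of \cite{ZF}:
\begin{equation}\label{iso}
\int_{V(L_*)}xx^\top dx=G(L_*)\cdot\mathrm{Id}.
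\end{equation}
From \eqref{w}, \eqref{Phi} and \eqref{final} we also get
$$
nG(L_*)\le\int_0^\infty e^{-\omega_nR^{n/2}/2}\,dR+o(1)=R_0+O(1).
$$
Among bodies of a given volume in $\R^j$ the ball has the least second moment. Its normalized second moment is $g_j=\omega_j^{-2/j}/(j+2)$. By Stirling's formula and the last estimate,
\begin{equation}\label{value}
2\pi e\,g_j=1+\frac{\log j+O(1)}j,\qquad 2\pi e\,G(L_*)=1+\frac{\log n+O(1)}n .
\end{equation}
Also $2\pi e\,g_j>1$ for every $j$, since the Gaussian alone maximizes entropy for a given covariance.

It remains to check stability. Suppose that $L'\subset L_*$ is a primitive sublattice of rank $m$, where $0<m<n$, and that $\det L'\le1$.

Let $m\le n/400$. Van der Corput's extension of Minkowski's theorem, applied to a cube of side $4$, gives at least $2^m$ non-zero vectors in $L'$ of squared length at most $4m$. The corresponding vectors of $L$ have squared length at most $5m\le\rho^2/4$, so they lie in $\Lambda$. Then \eqref{sparse} gives $2^m\le\frac32e^{5\tau m}$, which is false.

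Let $m>n/400$. Put $j=n-m$, and let $\Pi$ be the orthogonal projection along the span of $L'$. The lattice $\Pi L_*$ has covolume at least one. For $x$ uniform in $V(L_*)$ the point $\Pi x$ is uniform modulo $\Pi L_*$. So \eqref{iso} gives
$$
jG(L_*)=\int_{V(L_*)}|\Pi x|^2dx\ge\int_{V(L_*)}\dist(\Pi x,\Pi L_*)^2dx\ge jg_j .
$$
As $j<399n/400$, this contradicts \eqref{value} and the inequality $2\pi e\,g_j>1$ when $n$ is large. We have arrived at the main result.

\begin{Th}
For every sufficiently large $n=2^k$ there is a stable lattice $L_*\subset\R^n$ that is a strict local maximum of the normalized second moment $G$ on the space of lattices up to similarity. It satisfies
$$
G(L_*)=\frac1{2\pi e}\Bigl(1+\frac{\log n+O(1)}n\Bigr).
$$
\end{Th}

\begin{thebibliography}{99}

\bibitem{AA} E. Agrell, B. Allen, {\em On the best lattice quantizers}, IEEE Trans. Inform. Theory 69 (2023).

\bibitem{B} C. Bachoc, {\em Designs, groups and lattices}, J. Th\'eor. Nombres Bordeaux 17 (2005).

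\bibitem{BW} E. S. Barnes, G. E. Wall, {\em Some extreme forms defined in terms of Abelian groups}, J. Austral. Math. Soc. 1 (1959).

\bibitem{DSV} M. Dutour Sikiri\'c, A. Sch\"urmann, F. Vallentin, {\em Inhomogeneous extreme forms}, Ann. Inst. Fourier 62 (2012).

\bibitem{ERS} Y. Eisenberg, O. Regev, N. Stephens-Davidowitz, {\em A tight reverse Minkowski inequality for the Epstein zeta function}, arXiv:2201.05201.

\bibitem{GM} D. Goldstein, A. Mayer, {\em On the equidistribution of Hecke points}, Forum Math. 15 (2003).

\bibitem{H} A. Heimendahl, A. Marafioti, A. Thiemeyer, F. Vallentin, M. C. Zimmermann, {\em Critical even unimodular lattices in the Gaussian core model}, Int. Math. Res. Not. (2023).

\bibitem{Lo} H.-A. Loeliger, {\em Averaging bounds for lattices and linear codes}, IEEE Trans. Inform. Theory 43 (1997).

\bibitem{M} A. Magazinov, {\em A proof of a conjecture by Haviv, Lyubashevsky and Regev on the second moment of a lattice Voronoi cell}, Adv. Geom. 20 (2020).

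\bibitem{NRS} G. Nebe, E. M. Rains, N. J. A. Sloane, {\em The invariants of the Clifford groups}, Des. Codes Cryptogr. 24 (2001).

\bibitem{R} O. Regev, {\em Some questions related to the reverse Minkowski theorem}, Proc. Int. Congr. Math. 2022, vol. 6, 4898--4912.

\bibitem{RS} O. Regev, N. Stephens-Davidowitz, {\em A reverse Minkowski theorem}, Ann. of Math. 199 (2024).

\bibitem{SS} P. Sarnak, A. Str\"ombergsson, {\em Minima of Epstein's zeta function and heights of flat tori}, Invent. Math. 165 (2006).

\bibitem{Sch} W. M. Schmidt, {\em The measure of the set of admissible lattices}, Proc. Amer. Math. Soc. 9 (1958).

\bibitem{SW} U. Shapira, B. Weiss, {\em Stable lattices and the diagonal group}, J. Eur. Math. Soc. 18 (2016).

\bibitem{Z} P. L. Zador, {\em Asymptotic quantization error of continuous signals and the quantization dimension}, IEEE Trans. Inform. Theory 28 (1982).

\bibitem{ZF} R. Zamir, M. Feder, {\em On lattice quantization noise}, IEEE Trans. Inform. Theory 42 (1996).

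\end{thebibliography}

\end{document}
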